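\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\C{\mathbb{C}}
\newcommand\IC{\mathrm{IC}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\FT{\mathfrak{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\title[Modular Kazhdan--Lusztig polynomials with three blocks]{Modular parabolic Kazhdan--Lusztig polynomials with three blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that for every prime $p$, both families of parabolic $p$-Kazhdan--Lusztig polynomials of $S_b\times S_b\times S_b\subset S_{3b}$ differ from the classical ones as soon as $b\ge 4\log_2(p+1)+8$. In particular every prime occurs as torsion in the local intersection cohomology of a Schubert variety in a two-step flag variety, whereas none occurs for Grassmannians. The primes arise as divisors of Littlewood--Richardson coefficients.
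\end{abstract}
\maketitle

\section{Introduction}

{\em Kazhdan--Lusztig polynomials} \cite{KL79} record the local intersection cohomology of Schubert varieties with rational coefficients \cite{KL80}. Modular representation theory needs their analogues in characteristic $p$, the {\em $p$-Kazhdan--Lusztig polynomials} \cite{JMW,JW}. The two agree exactly when the integral intersection complexes have no $p$-torsion in their stalks and costalks. Braden found $2$-torsion for $GL_8$ \cite{W12}, and Polo found $p$-torsion for $GL_{4p}$ (unpublished, see \cite{W17}). Williamson then proved that the largest torsion prime for $GL_n$ grows at least exponentially with $n$ \cite{W17,W17b}.

A Young subgroup of $S_n$ gives two families of {\em parabolic} polynomials \cite{Deo}. The spherical family describes a partial flag variety. The antispherical family gives decomposition numbers of cyclotomic quiver Hecke algebras, whose level is the number of blocks of the subgroup \cite{BCH}. With two blocks both families have explicit combinatorial formulae \cite{LS,Bre}, neither depends on the characteristic \cite{Zel,BS}, and the characteristic cycles of the intersection complexes are irreducible \cite{BFL}.

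With three blocks, the characteristic zero theory is already more complicated \cite{KK,GLTV}. It is natural to ask whether independence of the characteristic survives, at least outside a finite set of primes which does not depend on $n$. The results above do not decide this, and we know of no earlier example with three blocks in odd characteristic.

Here we answer the question in the negative for both families. With three blocks of size $b$, {\em every} prime $p\le 2^{b/4-2}-1$ is exceptional (Theorem~\ref{main}). Thus three is the least number of blocks for which the characteristic matters, and the exceptional primes already grow exponentially there.

Section 2 recalls the definitions, and the duality which lets us treat both families through decomposition numbers of perverse sheaves. In Section 3 we show that each prime divisor of a nonzero Littlewood--Richardson coefficient produces a nontrivial decomposition number on a two-step flag variety. Section 4 finds, for each $p$, such a coefficient in a square of side $O(\log p)$. The appendices contain examples and an application to isotropic Grassmannians.

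Two ideas are borrowed. Detecting torsion by an Euler number on a smooth fibre is due to Braden and Williamson \cite{W12,W17b}, and products of elementary $2\times2$ matrices also appear in \cite{W17}. Computing decomposition numbers through a Fourier transform is Juteau's method in modular Springer theory \cite{Jut2}.

\section{Modular Kazhdan--Lusztig polynomials}

\subsection{Definition}
Let $Y$ be a complex partial flag variety, stratified by the orbits of a Borel subgroup, which we call cells. For a Schubert variety $X\subset Y$ and a coefficient ring $R$, let $\IC(X,R)$ be the intersection complex \cite{BBD}. It is the unique complex supported on $X$ which equals $R[\dim X]$ on the open cell and satisfies, for every other cell $i:C\to X$,
\begin{equation}\label{support}
\begin{aligned}
\mathcal H^j(i^*\IC(X,R))&=0 && (j\ge-\dim C),\\
\mathcal H^j(i^!\IC(X,R))&=0 && (j\le-\dim C).
\end{aligned}
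\end{equation}
We call these cohomology groups stalks and costalks. We say that $X$ {\em has $p$-torsion} if some stalk or costalk of $\IC(X,\Z)$ has an element of order $p$. Equivalently, some stalk or costalk of $\IC(X,\Z_p)$ is not free.

\begin{theorem}[Juteau, Mautner, Williamson \cite{JMW}]\label{parity}
For $R=\Z_p$ or $\F_p$, there is a unique indecomposable complex $\mathcal E(X,R)$, constructible with respect to the cells, which is supported on $X$, equals $R[\dim X]$ on the open cell, and has free stalks and costalks concentrated in degrees of the parity of $\dim X$. It is Verdier self-dual, and $\mathcal E(X,\Z_p)\otimes^L\F_p=\mathcal E(X,\F_p)$.
\end{theorem}

For a cell $C$ and a point $z\in C$, put
\[
{}^pP_{C,X}=\sum_j\dim\mathcal H^j(\mathcal E(X,\F_p))_z\;t^{\,j+\dim C}.
\]
The same formula with $\IC(X,\Q)$ gives the classical polynomial $P_{C,X}$.

For the full flag variety of $\C^n$, cells and Schubert varieties are indexed by $S_n$. Let $(T_v)$ be the standard basis of the Hecke algebra, with quadratic relation $(T_i-t)(T_i+t^{-1})=0$. Then
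\[
C_w=\sum_vP_{v,w}T_v,\qquad {}^pC_w=\sum_v{}^pP_{v,w}T_v
\]
are the Kazhdan--Lusztig basis and the $p$-canonical basis. We write
\[
{}^pC_w=\sum_v{}^pm_{v,w}(t)\,C_v .
\]

\subsection{Parabolic case}
Let $S_J\subset S_n$ be a Young subgroup, with longest element $w_J$. The {\em spherical} polynomials $P^+$ and ${}^pP^+$ are those defined above for the corresponding partial flag variety.

The {\em antispherical} module is induced from the character $T_i\mapsto-t^{-1}$ of the Hecke algebra of $S_J$. The projection of the Hecke algebra onto it kills $C_w$ unless $w$ is shortest in $wS_J$, and the remaining $C_w$ project to a basis \cite{Deo}. For $w$ shortest in its coset, the coefficients of the images of $C_w$ and ${}^pC_w$ in the standard basis are the polynomials $P^-$ and ${}^pP^-$, see \cite{RW}. Consequently
\begin{equation}\label{anti}
{}^pP^-\ne P^-\quad\text{if }\ {}^pm_{v,w}\ne0\ \text{ for two shortest representatives }v\ne w.
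\end{equation}

\subsection{Decomposition numbers}
The complex $\IC(X,\Z_p)\otimes^L\F_p$ is perverse \cite{Jut1}, so the following definition makes sense.

\begin{defn}
The decomposition number $d_{X,X'}$ is the multiplicity of $\IC(X',\F_p)$ as a composition factor of $\IC(X,\Z_p)\otimes^L\F_p$.
\end{defn}

\begin{lemma}\label{spherical}
Suppose that $d_{X,X'}\ne0$ for some $X'\ne X$. Then $X$ has $p$-torsion, and ${}^pP_{C,X}\ne P_{C,X}$ for some cell $C$.
\end{lemma}
\begin{proof}
If all stalks and costalks of $\IC(X,\Z_p)$ were free, its reduction would satisfy \eqref{support}, and would be the simple object $\IC(X,\F_p)$. So $X$ has $p$-torsion.

If ${}^pP_{C,X}=P_{C,X}$ for all $C$, then $\mathcal E(X,\Z_p)$ satisfies the first line of \eqref{support}, by Theorem~\ref{parity}. It is self-dual with free stalks, so it satisfies the second line too. It is therefore $\IC(X,\Z_p)$, and $X$ has no $p$-torsion, a contradiction.
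\end{proof}

\subsection{Duality}
Let $w_0$ be the longest element of $S_n$. The modular counterpart of the inversion formula of \cite{KL79} is the following.

\begin{theorem}[Achar, Riche {\cite[Section 2]{AR}}]\label{duality}
On the full flag variety of $\C^n$, for every prime $p$,
\[
d_{w,v}={}^pm_{w_0w,\,w_0v}(1).
\]
\end{theorem}

The result of \cite{AR} holds for good primes, and all primes are good for $GL_n$. To write it in this form we have used the invariance of the $p$-canonical basis under $w\mapsto w^{-1}$ and under the diagram automorphism $w\mapsto w_0ww_0$.

\section{Littlewood--Richardson coefficients and two-step flags}

\subsection{A tower of projective bundles}
Let $e_1,\ldots,e_{3b}$ be the standard basis of $\C^{3b}$, and $E_k=\langle e_1,\ldots,e_k\rangle$. The Borel subgroup is the stabilizer of this flag. Write $\C^{3b}=A\oplus A'\oplus A''$, where each summand is spanned by $b$ consecutive basis vectors, in order. We work on
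\[
Y_b=\{V_1\subset V_2\subset\C^{3b}:\ \dim V_1=b,\ \dim V_2=2b\},
\]
whose zero-dimensional cell is the point $o=(E_b,E_{2b})$.

Let $b=r+s$ with $r,s\ge1$. Fix partitions $\lambda,\mu,\nu$ with at most $r$ rows and $s$ columns, such that $|\lambda|+|\mu|=|\nu|$. With $\mu'$ the conjugate of $\mu$, put
\[
a_i=\lambda_i+r-i\quad(1\le i\le r),\qquad a_{b+1-j}=\mu'_j+s-j\quad(1\le j\le s).
\]
Thus $b>a_1>\cdots>a_r\ge0$ and $0\le a_{r+1}<\cdots<a_b<b$.

\begin{defn}
$Z$ is the variety of pairs of chains of subspaces
\[
E_b=R_0\subset R_1\subset\cdots\subset R_r,\qquad M_0\subset M_1\subset\cdots\subset M_b,
\]
with $\dim R_i=b+i$, $\dim M_i=b+i$ and $M_r=R_r$, such that
\begin{align}
R_i&\subset E_{b+i+\nu_{r+1-i}} &&(1\le i\le r),\label{c1}\\
M_{i-1}&\supset E_{b-a_i} &&(1\le i\le r),\label{c2}\\
M_i&\subset E_{2b+a_i} &&(r<i\le b).\label{c3}
\end{align}
The map $\pi:Z\to Y_b$ sends such a pair to $(M_0,M_b)$.
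\end{defn}

Note that $E_b\subset M_r\subset E_{2b}$. Choose first $R_1,\ldots,R_r$, then $M_{r-1},\ldots,M_0$, then $M_{r+1},\ldots,M_b$. By the monotonicity of $\nu$ and of the $a_i$, each choice is that of a line or a hyperplane in a vector bundle. So $Z$ is smooth and projective. The map $\pi$ is equivariant for the Borel subgroup.

The chains $R_\bullet$ alone form the Kempf--Laksov resolution $\widetilde\Omega$ \cite{KeL} of the Schubert variety $\Omega_\nu$ of dimension $|\nu|$ in the Grassmannian of $r$-planes in $E_{2b}/E_b=A'$.

\subsection{The local model}
Let $F=\pi^{-1}(o)$. On $F$ conditions \eqref{c2} and \eqref{c3} are automatic. A point of $F$ is therefore a point of $\widetilde\Omega$ together with a full flag $P_\bullet$ in $A'$ such that $P_r=R_r/E_b$. So $F$ is smooth, projective and connected, of dimension
\[
d=|\nu|+\binom r2+\binom s2=\sum_{i=1}^ba_i .
\]

Let $U$ be the open neighbourhood of $o$ defined by $V_1\cap(A'\oplus A'')=0$ and $V_2\cap A''=0$. It is an affine space with coordinates $(f,g,h)$: the space $V_1$ is the graph of $(f,h):A\to A'\oplus A''$, and $V_2$ is the sum of $V_1$ and the graph of $g:A'\to A''$. Let
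\[
W=\{h=0\}=\Hom(A,A')\oplus\Hom(A',A'').
\]
The one-parameter subgroup acting on $A,A',A''$ with weights $0,1,2$ lies in the Borel subgroup, and acts on $W$ by scalars.

\begin{prop}\label{local}
$\pi^{-1}(U)$ is the total space of a vector subbundle $N\subset F\times W$ of rank $d$, and $\pi$ restricts to the projection $\rho:N\to W$. Moreover
\[
\int_Fc_d(N^*)=c_{\lambda\mu}^{\nu}.
\]
\end{prop}
\begin{proof}
Take a point of $\pi^{-1}(U)$, and write $M_r=A\oplus P_r$ with $P_r\subset A'$. The inclusions $M_0\subset M_r\subset M_b$ mean that
\[
h=0,\qquad f(A)\subset P_r,\qquad g(P_r)=0.
\]
The intermediate spaces then correspond bijectively to the full flags $P_\bullet$ in $A'$ through $P_r$, by
\[
M_i=M_0\oplus P_i\quad(i\le r),\qquad M_i=A\oplus\mathrm{graph}(g|_{P_i})\quad(i\ge r).
\]
Condition \eqref{c2} becomes $f(E_{b-a_i})\subset P_{i-1}$. Condition \eqref{c3} says that the $k$-th coordinate of $g$ vanishes on $P_i$ whenever $k>a_i$.

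For $1\le k\le b$ put
\[
n_k=\#\{i\le r:a_i\ge k\},\qquad n'_k=\#\{i>r:a_i\ge k\}.
\]
The conditions just found say that $f(e_{b+1-k})\in P_{n_k}$, and that the $k$-th coordinate of $g$ vanishes on $P_{b-n'_k}$. This proves the first assertion, with
\[
N=\bigoplus_{k=1}^bP_{n_k}\ \oplus\ \bigoplus_{k=1}^b(A'/P_{b-n'_k})^* .
\]

Let $L_i=P_i/P_{i-1}$. The bundle $N$ has a filtration whose graded pieces are $a_i$ copies of $L_i$ for each $i\le r$, and $a_i$ copies of $L_i^*$ for each $i>r$. With $x_i=c_1(L_i^*)$ and $y_j=c_1(L_{b+1-j})$, we get
\[
c_d(N^*)=\prod_{i=1}^rx_i^{\lambda_i+r-i}\ \prod_{j=1}^sy_j^{\mu'_j+s-j}.
\]
Now $F\to\widetilde\Omega$ is the fibre product of the full flag bundles of $P_r$ and of $Q^*$, where $Q=A'/P_r$. The Gysin formula for a flag bundle \cite[Section 4.1]{FP} sends $\prod x_i^{\lambda_i+r-i}$ to the Schur polynomial $s_\lambda(x)$, and likewise for $y$. So $c_d(N^*)$ pushes forward to $s_\lambda(P_r^*)\,s_{\mu'}(Q)$, where Schur polynomials are evaluated at Chern roots. The two factors are the Schubert classes $\sigma_\lambda$ and $\sigma_\mu$. Finally $\widetilde\Omega\to\Omega_\nu$ is birational, and $\int_{\Omega_\nu}\sigma_\lambda\sigma_\mu=c^\nu_{\lambda\mu}$ \cite[Section 9.4]{Ful}.
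\end{proof}

\subsection{The Fourier transform}
For $R=\Z_p,\Q_p,\F_p$, the Fourier transform $\FT$ is an equivalence between conic constructible complexes on $W$ and on $W^*$. We need the following standard properties, see \cite[Sections 3.7 and 10.3]{KSch} and \cite[Section 6.9]{Ach}.
\begin{itemize}
\item With the usual shift, $\FT$ is exact for the perverse $t$-structures, and it commutes with extension of scalars.
\item It sends the skyscraper sheaf at $0$ to the constant sheaf $R[\dim W]$.
\item If $N^\perp\subset F\times W^*$ is the annihilator of $N$, and $\rho':N^\perp\to W^*$ is the projection, then
\[
\FT(\rho_*R[\dim N])=\rho'_*R[\dim N^\perp].
\]
\end{itemize}
On a small enough Zariski open set $W^\circ\subset W^*$, the transform of a conic perverse sheaf $\mathcal G$ is a local system shifted by $\dim W$. We denote this local system by $\Phi(\mathcal G)$. Only finitely many sheaves will occur, so one set $W^\circ$ serves for all of them. The functor $\Phi$ is exact. Over a field it sends a simple object to a simple local system or to zero.

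\begin{theorem}\label{LR}
Suppose that $c_{\lambda\mu}^\nu$ is nonzero and divisible by $p$. Then there is a Schubert variety $X\subset\pi(Z)\subset Y_b$ of positive dimension such that $d_{X,\{o\}}\ne0$.
\end{theorem}
\begin{proof}
Put $c=c_{\lambda\mu}^\nu$. The variety $N^\perp$ is smooth and irreducible. Its dimension is $\dim W$, since the rank of $N$ equals $\dim F$. The fibre of the proper map $\rho'$ over $\ell\in W^*$ is the zero scheme of the section of $N^*$ defined by $\ell$. For general $\ell$ this scheme is finite and reduced, by generic smoothness, and it has $c$ points by Proposition~\ref{local}. After shrinking $W^\circ$, the map $\rho'$ is thus a connected covering of $W^\circ$ of degree $c$.

Let $\mathcal G$ be the $0$-th perverse cohomology of $\rho_*\Q_p[\dim N]$. By the above, $\Phi(\mathcal G)$ is the permutation representation $\Q_p^c$ of a finite group acting transitively on $c$ points. It contains the trivial representation exactly once. Its reduction $\F_p^c$ has at least two trivial composition factors: since $p$ divides $c$, the line of constant vectors lies in the hyperplane of vectors with sum zero. The composition factors of a reduction do not depend on the choice of lattice. Hence $\Q_p^c$ has a nontrivial simple constituent $\mathcal L$ whose reduction has a trivial composition factor.

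The complex $\pi_*\Q_p$ is constructible with respect to the cells, which are simply connected. So each composition factor of $\mathcal G$ is the restriction to $U$ of $\IC(X,\Q_p)$, for a Schubert variety $X\subset\pi(Z)$. For every such $X$, the intersection $X\cap U$ is a closed cone in $W$ containing $o=0$. We omit the restriction to $U$ from the notation. By exactness of $\Phi$, there is an $X$ with
\[
\Phi(\IC(X,\Q_p))=\mathcal L .
\]
As $\mathcal L$ is nontrivial, $X\ne\{o\}$.

Since $\IC(X,\Z_p)\otimes^L\F_p$ is perverse, $\Phi(\IC(X,\Z_p))$ is torsion-free. It is therefore a lattice in $\mathcal L$, and its reduction is $\Phi(\IC(X,\Z_p)\otimes^L\F_p)$. This reduction has a trivial composition factor. So there is $X'\subset X$ with $d_{X,X'}\ne0$ such that $\Phi(\IC(X',\F_p))$ is constant of rank one. The simple perverse sheaf $\FT(\IC(X',\F_p))$ is then the shifted constant sheaf on $W^*$. Since $\FT$ is an equivalence, $X'=\{o\}$.
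\end{proof}

\subsection{The two parabolic families}
Let $S_J=S_b\times S_b\times S_b\subset S_{3b}$. In one-line notation,
\[
w_0w_J=(2b+1,\ldots,3b,\ b+1,\ldots,2b,\ 1,\ldots,b).
\]

\begin{cor}\label{both}
Under the hypothesis of Theorem~\ref{LR}:
\begin{enumerate}
\item some Schubert variety $X\subset Y_b$ has $p$-torsion, and ${}^pP^+\ne P^+$;
\item ${}^pP^-\ne P^-$, and more precisely ${}^pC_{w_0w_J}$ and $C_{w_0w_J}$ have different images in the antispherical module;
\item the characteristic cycle of $\IC(X,\Q)$ is reducible.
\end{enumerate}
\end{cor}
\begin{proof}
Take $X$ from Theorem~\ref{LR}. Then (1) is Lemma~\ref{spherical}.

For (2), pull back to the full flag variety. The projection is smooth with connected fibres. Its shifted pullback is therefore exact, preserves intersection complexes and commutes with reduction. The preimages of $\{o\}$ and $X$ are indexed by $w_J$ and by a longest coset representative $w\ne w_J$. Thus $d_{w,w_J}\ne0$, and Theorem~\ref{duality} gives ${}^pm_{w_0w,\,w_0w_J}\ne0$. Both $w_0w$ and $w_0w_J$ are shortest representatives, so we conclude as in \eqref{anti}.

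For (3), Vilonen and Williamson \cite{VW} show that the characteristic cycle of $\IC(X,\Q)$ equals that of $\IC(X,\Z_p)\otimes^L\F_p$. Characteristic cycles of perverse sheaves are effective and additive. So this cycle contains the cotangent space at $o$, besides the conormal variety of $X$.
\end{proof}

\begin{example}
Take $r=s=3$, $\lambda=\mu=(2,1)$ and $\nu=(3,2,1)$. Then $(a_1,\ldots,a_6)=(4,2,0,0,2,4)$, $d=12$ and $c_{\lambda\mu}^\nu=2$. The covering $\rho'$ has degree two, and $\mathcal L$ is its sign character, which becomes trivial modulo $2$.
\end{example}

\section{Realizing every prime}

\subsection{From fences to tableaux}
A {\em fence} of length $L\ge0$ is a word $\epsilon=(\epsilon_2,\ldots,\epsilon_{r-2})$ in the two symbols $\le$ and $\ge$, where $r=L+3$. Let $c(\epsilon)$ be the number of sequences $(u_2,\ldots,u_{r-1})$ of zeros and ones such that
\[
u_i\ \epsilon_i\ u_{i+1}\qquad(2\le i\le r-2).
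\]
These numbers are numerators of continued fractions, see for instance \cite{MO}.

To $\epsilon$ we attach partitions $\lambda$ and $\mu$ with $\lambda_r=\mu_r=0$. For $1\le i<r$, the differences $\lambda_i-\lambda_{i+1}$ and $\mu_i-\mu_{i+1}$ are $1$, with the following exceptions:
\[
\lambda_i=\lambda_{i+1}\ \text{ if $\epsilon_i$ is $\ge$},\qquad
\mu_i=\mu_{i+1}\ \text{ if $\epsilon_i$ is $\le$}.
\]
Then $\nu=\lambda+\mu+(-1,0,\ldots,0,1)$ is the staircase $(r,r-1,\ldots,1)$. All three partitions fit in an $r\times r$ square.

\begin{lemma}\label{fence}
$c_{\lambda\mu}^\nu=c(\epsilon)$.
\end{lemma}
\begin{proof}
We count semistandard tableaux of shape $\nu/\lambda$ and content $\mu$ whose reverse reading word is a lattice word \cite[Chapter 5]{Ful}. In such a tableau, row $i$ contains only letters $\le i$. Call a letter of row $i$ {\em displaced} if it is less than $i$.

For $1\le i<r$, the first $i$ rows have $\mu_1+\cdots+\mu_i-1$ boxes. So exactly one letter $\le i$ lies below row $i$. It follows that there is a chain $1=j_0<j_1<\cdots<j_m=r$ such that the displaced letters are one letter $j_{k-1}$ in each row $j_k$, $1\le k\le m$. Put $u_i=1$ if $i$ belongs to the chain, and $u_i=0$ otherwise. Conversely, since $\mu_j\ge1$ for $j<r$, each sequence $(u_2,\ldots,u_{r-1})$ determines one such filling with weakly increasing rows. Two conditions remain to be imposed.

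{\em Columns.} A failure of strictness between rows $i$ and $i+1$ must involve the displaced letter of row $i+1$. This letter exists when $u_{i+1}=1$, and it is first in its row. It has a box of $\nu/\lambda$ above it exactly when $\lambda_i=\lambda_{i+1}$. In that case $i\ge2$, and the box above is the first of row $i$. If $u_i=1$, the displaced letter is $i$ and the entry above it is smaller. If $u_i=0$, the displaced letter is less than $i$ and the entry above it is $i$. So the columns are strict if and only if $u_i\ge u_{i+1}$ whenever $\lambda_i=\lambda_{i+1}$.

{\em Lattice property.} We need, for all $i$ and $j<r$, that the letters $j+1$ in rows $\le i$ be no more numerous than the letters $j$ in rows $<i$. Row $j$ contains $\mu_j-u_j$ letters $j$, and the letters $j+1$ lie strictly below it. So the condition is automatic unless $\mu_j=\mu_{j+1}$ and $u_j=1$. In that case $j\le r-2$, and the condition for $i=j+1$ reads $\mu_{j+1}-u_{j+1}\le\mu_j-1$, that is, $u_{j+1}=1$. When it holds, all letters $j$ lie in rows $\le j+1$, and the conditions for larger $i$ follow. So the lattice property holds if and only if $u_j\le u_{j+1}$ whenever $\mu_j=\mu_{j+1}$.

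Together these are the inequalities defining $c(\epsilon)$.
\end{proof}

\subsection{From primes to fences}
Put
\[
G=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
H=G^T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
v=\begin{pmatrix}1\\1\end{pmatrix}.
\]
Record in a column vector the numbers of admissible sequences ending in $0$ and in $1$. For the empty fence this vector is $v$. Appending $\le$ multiplies it by $G$, and appending $\ge$ multiplies it by $H$. Hence the numbers $c(\epsilon)$ for fences of length $L$ are exactly the numbers $v^TMv$, where $M$ is a word of length $L$ in $G$ and $H$.

The next proof is the usual counting argument for a short cycle in a graph, applied to the projective line over $\F_p$.

\begin{lemma}\label{prime}
If $2^k>p+1$, there is a fence $\epsilon$ of length at most $2k-1$ such that $p$ divides $c(\epsilon)$.
\end{lemma}
\begin{proof}
There are $2^k$ words $M$ of length $k$, and each $Mv$ is nonzero modulo $p$. The projective line has $p+1$ points. So there are distinct words $M,M'$ of length $k$ with
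\[
\det(M'v,Mv)\equiv0\pmod p .
\]
Cancelling a common leftmost factor does not change the determinant. We may therefore assume that $M=GK$ and $M'=HK'$, where $K,K'$ are words of length at most $k-1$.

Write $Kv=(x,y)^T$ and $K'v=(x',y')^T$. Then
\[
\det(M'v,Mv)=(x'+y')(x+y)-xy'=x'(x+y)+y'y=v^T\,K'^{\,T}HK\,v .
\]
Transposition exchanges $G$ and $H$, so $K'^{\,T}HK$ is a word of length at most $2k-1$.
\end{proof}

We can now conclude.

\begin{theorem}\label{main}
Let $p$ be a prime, and let $b\ge4\log_2(p+1)+8$. Then the variety of flags of type $(b,2b)$ in $\C^{3b}$ contains a Schubert variety with $p$-torsion. For $S_b\times S_b\times S_b\subset S_{3b}$, both the spherical and the antispherical $p$-Kazhdan--Lusztig polynomials differ from the classical ones.
\end{theorem}
\begin{proof}
Let $k=\lfloor\log_2(p+1)\rfloor+1$, and take a fence $\epsilon$ from Lemma~\ref{prime}. The number $c(\epsilon)$ is positive and divisible by $p$. By Lemma~\ref{fence} it is a Littlewood--Richardson coefficient for three partitions in an $r\times r$ square, with $r\le2k+2$. Since $b\ge4k+4\ge2r$, these partitions fit in an $r\times(b-r)$ rectangle. Corollary~\ref{both} applies.
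\end{proof}

\appendix

\section{Table for small primes}
In each line $\nu=(r,r-1,\ldots,1)$ and $c_{\lambda\mu}^\nu=p$. The conclusions of Theorem~\ref{main} hold for all $b\ge2r$.
\[
\begin{array}{c|c|c|l|l}
p&\epsilon&r&\lambda&\mu\\ \hline
2&\emptyset&3&(2,1)&(2,1)\\
3&(\le)&4&(3,2,1)&(2,1,1)\\
5&(\le,\ge)&5&(3,2,1,1)&(3,2,2,1)\\
7&(\le,\le,\ge)&6&(4,3,2,1,1)&(3,2,2,2,1)\\
11&(\le,\le,\ge,\le)&7&(5,4,3,2,2,1)&(3,2,2,2,1,1)\\
13&(\le,\ge,\le,\ge)&7&(4,3,2,2,1,1)&(4,3,3,2,2,1)
\end{array}
\]

\section{Isotropic Grassmannians}
In the other classical types, a maximal parabolic subgroup is enough.

\begin{cor}
Let $p$ and $b$ be as in Theorem~\ref{main}. For each of the groups $Sp_{6b}$, $SO_{6b}$ and $SO_{6b+1}$, the Grassmannian of isotropic subspaces of dimension $2b$ contains a Schubert variety with $p$-torsion.
\end{cor}
\begin{proof}
Let $\Lambda=\C^{3b}$ be a maximal isotropic subspace fixed by the Borel subgroup. Let $P$ be its stabilizer, with Levi factor $GL(\Lambda)$ acting on $\Lambda\oplus\Lambda^*$. Let $I_0$ be the sum of $E_b\subset\Lambda$ and the annihilator of $E_{2b}$ in $\Lambda^*$. It is isotropic of dimension $2b$.

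The orbit $\mathcal O=P\cdot I_0$ maps equivariantly onto $Y_b$ by $I\mapsto(I\cap\Lambda,\ I^\perp\cap\Lambda)$, and $I_0$ goes to $o$. The stabilizer of $o$ in $GL(\Lambda)$ fixes $I_0$. So the map is smooth, and its fibres are orbits of the unipotent radical of $P$. The cells contained in $\mathcal O$ are therefore the preimages of the cells of $Y_b$.

Let $X\subset Y_b$ have $p$-torsion. Its preimage in $\mathcal O$ is an open subset of a Schubert variety of the isotropic Grassmannian. On this subset the integral intersection complex is the shifted pullback of $\IC(X,\Z)$, so its stalks and costalks have the same torsion.
\end{proof}

\end{document}
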